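\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pt}[2]{\medbreak\noindent{\bf #1.}\ #2}
\newenvironment{stm}[1]{\medbreak\noindent{\bf #1.}\ \slshape}{\medbreak}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}\newcommand{\bK}{\mathbf K}
\newcommand{\Vect}{\mathrm{Vect}}\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\tr}{tr}
\newcommand{\colim}{\varinjlim}

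\begin{document}
\title{Points of Vectoids and\\ Tannaka Duality without Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding theorem of Freyd--Mitchell type is proved for symmetric tensor categories in characteristic zero, with no assumption of rigidity, finiteness or growth. A small abelian tensor category has a faithful exact tensor functor into modules over a commutative ind-algebra in Deligne's category $\mathrm{Rep}(GL_{1/2})$ if and only if it has such a functor into the heart of a tensor $t$-structure. If there are enough flat objects killed by exterior powers, an ordinary commutative ring suffices. It is shown afterwards that vectoids with suitable flat or projective generators are the categories of quasi-coherent sheaves on their own spaces of points. Over Deligne's category this applies to the classifying vectoid of every linear PROP. Several counterexamples delimit these results.
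\end{abstract}

\section{Linear vectoids and their points}

Durov \cite{Du} proposed to regard cocomplete tensor categories with good exactness properties, called {\em vectoids}, as spaces. His main examples are the classifying vectoids of algebraic structures, which he interprets as moduli spaces. This proposal raises two questions. Can a vectoid be covered by an affine one? Can it be recovered from its points, so that a classifying vectoid really consists of the sheaves on the moduli space of models?

For categories generated by dualizable objects these are the existence and reconstruction problems of Tannakian theory. However, a classifying vectoid usually has very few dualizable objects. Here both questions are treated without duals, in characteristic zero.

The first answer is that a single tensor category, Deligne's $\mathrm{Rep}(GL_{1/2})$, is a sufficient base for affine geometry. A small abelian tensor category has a faithfully flat affine cover over this base exactly when it embeds into the heart of a tensor $t$-structure (Theorem~3.8). The second is that one can stay over $\Q$ if there are enough flat objects of finite rank (Theorem~4.9 and Corollary~4.10). The third is the reconstruction of a vectoid from its points (Theorem~5.8). The rest of this section contains the definitions.

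\pt{1.1}{(Conventions.)}
All categories and functors are $\Q$-linear. A {\em tensor functor} is a strong symmetric monoidal functor, and a {\em lax functor} is a lax symmetric monoidal one. An {\em abelian tensor category} is an abelian symmetric monoidal category with right exact tensor product. By a {\em vectoid} we mean a Grothendieck abelian tensor category whose tensor product is cocontinuous in each argument; it satisfies axioms V1)--V6) of \cite{Du}. A functor is {\em finitary} if it preserves filtered colimits. An object $X$ is {\em flat} if $X\otimes-$ is exact. It has {\em finite rank} if $\bigwedge^{m+1}X=0$ for some $m$. Objects of finite rank are stable under finite sums, summands and tensor products.

\pt{1.2}{(The two bases.)}
Let $\cD_0=\mathrm{Rep}(GL_{1/2})$ be the Karoubian additive tensor category freely generated by a dualizable object $V$ of dimension $1/2$. Morphisms between tensor words in $V$ and $V^*$ have the walled Brauer diagrams as a basis. The category $\cD_0$ is semisimple, with absolutely simple objects \cite[\S10]{De3}. Put $\cD:=\Ind\cD_0$. Any other $t\in\Q\setminus\mathbb Z$ would serve as well as $1/2$.

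The letter $\cB$ denotes either $\cD$ or the category $\Vect$ of $\Q$-vector spaces, and $\cB_0\subset\cB$ denotes the subcategory of dualizable objects. A vectoid {\em over $\cB$} is one equipped with a cocontinuous tensor functor from $\cB$, which we omit from the notation.

\begin{stm}{Definition 1.3}
Let $\cA$ be a vectoid over $\cB$, and $\Lambda$ a commutative algebra in $\cB$. A {\em $\Lambda$-point} of $\cA$ is a cocontinuous tensor functor $p:\cA\to\Lambda\Mod$ over $\cB$, where modules are taken in $\cB$.
\end{stm}

\pt{1.4}{(Classifying vectoids.)}
Let $\cP$ be a small linear symmetric monoidal category, for example a PROP. The category $\hat\cP$ of linear presheaves on $\cP$, with Day convolution \cite{Day}, is a vectoid. Cocontinuous tensor functors out of $\hat\cP$ are the same as tensor functors out of $\cP$, i.e.\ models of $\cP$. Thus $\hat\cP$ is the classifying vectoid of these models. The linear versions of the object, algebra and coalgebra classifiers of \cite{Du} have this form.

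\begin{stm}{Definition 1.5}
A {\em tensor $t$-structure} on a stable symmetric monoidal $\infty$-category $\bK$ (with biexact tensor product) is a $t$-structure such that $\bK_{\geq0}$ contains $\one$ and is stable under $\otimes$. Its heart $\bK^\heartsuit$ is an abelian tensor category under $\pi_0(-\otimes-)$. An abelian tensor category is {\em derivable} if it has a faithful exact tensor functor into such a heart.
\end{stm}

Modules on a ringed topos and quasi-coherent sheaves on an algebraic stack are derivable, and so are all classifying vectoids.

\begin{stm}{Definition 1.6}
A vectoid $\cA$ over $\cB$ is {\em admissible} if it is equipped with an essentially small generating class $\cG$ of finitely presented objects, containing $\cB_0$ and stable under finite sums, summands and tensor products, for which one of the following holds:
\begin{itemize}
\item[\rm(F)] the objects of $\cG$ are flat, and kernels of epimorphisms between them lie in $\cG$;
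\item[\rm(P)] the objects of $\cG$ are projective.
\end{itemize}
When $\cB=\Vect$, we also require the objects of $\cG$ to have finite rank.
\end{stm}

\pt{1.7}{(Extension of the base.)}
Suppose that $\cA$ satisfies 1.6 over $\Vect$, except possibly for the rank condition. The external product $\cD\boxtimes\cA$ is a product of copies of $\cA$ indexed by the simple objects of $\cD$. It is admissible over $\cD$, with the finite sums of objects $Z\otimes X$, $Z\in\cD_0$, $X\in\cG$, as generators. In particular, $\cD\boxtimes\hat\cP$ is admissible for every $\cP$.

\pt{1.8}{(Comparison with known results.)}
Deligne constructed fibre functors on rigid abelian tensor categories whose objects are killed by exterior powers \cite[7.1]{De1} or by Schur functors \cite{De2}. Sch\"appi \cite{S1,S2} extended the first theorem to categories generated by dualizable objects. For rigid categories that need not be abelian there are the results of O'Sullivan \cite{OS}, and the embedding theorem of Derksen and Makam for wheeled PROPs \cite{DM}, which generalises that of Procesi \cite{Pr}. The derived Tannakian duality of \cite{NTV} concerns rigid categories as well. Ph\`ung H\^o Hai \cite{Hai} embeds monoidal categories into bimodules, where there is no symmetry.

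Several ideas used below are borrowed. Adjoining universal solutions one at a time, and the algebra splitting an extension, come from \cite[\S7]{De1}. The graph computation in 2.3 is of the kind used for stable representation homology \cite{BR}. Tameness (4.0) is adapted from Lurie \cite{Lu}, and the use of products and filtered colimits of points in Section~5 follows Makkai's treatment of exact categories \cite{Ma}.

\section{Universal decomposition of a tensor}

\pt{2.0}{}
A lax functor fails to be strong when some element of a tensor product is not a sum of products of elements, or when some relation between such products has no explanation. In this section we construct algebras which repair both defects, and show that they are free in a suitable sense.

\pt{2.1}{(The classifier of two objects.)}
Let $\cW$ be the vectoid over $\cD$ classifying a pair of objects $e$, $e'$. It consists of families indexed by $(a,b)\in\mathbb N^2$ of objects of $\cD$ with an action of $\mathfrak S_a\times\mathfrak S_b$. It is semisimple, and each of its objects is a direct sum of summands of objects
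\[
Z\otimes e^{\otimes a}\otimes e'^{\otimes b},\qquad Z\in\cD_0. \tag{2.1}
\]
We call $a+b$ the {\em weight} of such an object.

\pt{2.2}{(The algebras $B$, $S$ and $\bar S$.)}
Fix $n\geq0$. Put $L_0=e$ and $N_{n+2}=e'$, and for $1\leq l\leq n+1$ put $L_l=V^*$ and $N_l=V$. Let $\bar S$ be the free graded commutative algebra in $\cW$ on the objects
\[
\varphi_{ij}:=L_i\otimes N_j,\qquad 0\leq i<j\leq n+2,
\]
placed in homological degrees $j-i-1$. Define a derivation by
\[
d\varphi_{ij}=\sum_{i<l<j}(-1)^{l-i}\varphi_{il}\varphi_{lj}.
\]
Here the $l$-th term means insertion of the coevaluation $\one\to N_l\otimes L_l$. The two occurrences of each triple product in $d^2\varphi_{ij}$ have opposite signs, so $d^2=0$.

Let $S\subset\bar S$ be the dg subalgebra generated by all $\varphi_{ij}$ except $\varphi_{0,n+2}$. Then $d\varphi_{0,n+2}$ is a cycle $e\otimes e'[n]\to S$. It defines a homomorphism
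\[
B:=\Sym(e\otimes e'[n])\longrightarrow S,
\]
and the Koszul resolution of $\one$ over $B$ identifies $\bar S$ with $S\otimes_B^{\mathbf L}\one$.

The part $S_0$ of weight zero is an augmented commutative dg algebra in $\cD$. The parts of $S$ of bidegrees $(1,0)$, $(0,1)$ and $(1,1)$ in $e$, $e'$ have the form
\[
e\otimes F,\qquad F'\otimes e',\qquad e\otimes(F\otimes_{S_0}F')\otimes e'.
\]
The dg modules $F$ and $F'$ are finite iterated extensions of shifts of $S_0\otimes V$ and of $S_0\otimes V^*$, respectively. Thus our cycle is given by a class
\[
\gamma:\one[n]\longrightarrow F\otimes^{\mathbf L}_{S_0}F'. \tag{2.2}
\]

\pt{2.3}{(Homology of $\bar S$.)}
We compute the complex of morphisms from an object (2.1) into $\bar S$, where $Z$ is a tensor word in $V$, $V^*$. It is spanned by the following graphs. Each vertex is labelled by some $\varphi_{ij}$, and has a left leg of type $L_i$ and a right leg of type $N_j$. The legs of types $e$ and $e'$ are numbered by $1,\dots,a$ and $1,\dots,b$. The other legs, together with the letters of $Z$, are joined in pairs by the strands of a walled Brauer diagram. The only relations are reorderings of vertices, with Koszul signs. The differential splits a vertex $\varphi_{ij}$ into $\varphi_{il}$ and $\varphi_{lj}$, joined by a new strand.

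Splitting all vertices as far as possible produces a graph $\Delta$ of degree zero. Its isomorphism class is preserved by $d$, so the complex is a direct sum over these classes. Call a strand of $\Delta$ {\em special} if it joins the right leg of some $\varphi_{l-1,l}$ to the left leg of some $\varphi_{l,l+1}$. Indices increase along a chain of special strands, so such a chain never closes up. Hence the graphs lying over $\Delta$ are obtained by contracting an arbitrary set of special strands, and the degree of the result is the cardinality of this set.

Orient a vertex $\varphi_{ij}$ by listing its contracted strands in the order $l=i+1,\dots,j-1$. Then $-d$ becomes the usual simplicial boundary. So the summand belonging to $\Delta$ consists of the $\mathrm{Aut}(\Delta)$-coinvariants of the augmented chain complex of the simplex on the set of special strands. It is acyclic if this set is non-empty, and is concentrated in degree zero otherwise. Since $\cW$ is semisimple, we obtain:

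\begin{stm}{Lemma 2.4}
The complex $S\otimes_B^{\mathbf L}\one$ is quasi-isomorphic to an object $H$ of $\cW$ placed in degree zero.
\end{stm}

\pt{2.5}{(A filtration of $S$.)}
Write $H_w$ for the part of weight $w$. If a dg $B$-module $M$ lives in weights $\geq w$, then $M_w\simeq(M\otimes_B^{\mathbf L}\one)_w$, and the cofibre of $B\otimes M_w\to M$ lives in weights $>w$. Applying this repeatedly, we write the $B$-module $S$ as the colimit of a sequence with successive cofibres
\[
B\otimes H_0,\quad B\otimes H_1,\quad B\otimes H_2,\quad\dots \tag{2.3}
\]
Here $H_0\simeq S_0$ contains the unit $\one$ as a direct summand.

\pt{2.6}{(The case $n=0$.)}
Now $B=\Sym(e\otimes e')$ and $S=\Sym(e\otimes V\oplus V^*\otimes e')$ are ordinary algebras. The modules (2.3) are projective, so $S\cong B\otimes H$.

This case has a counterpart over $\Vect$. By Schur--Weyl duality, pairs of objects killed by $\bigwedge^{m+1}$ are classified by the semisimple vectoid of polynomial representations of $GL_m\times GL_m$. Use it instead of $\cW$, and take $V=\Q^{2m}$. Then $B\to S$ corresponds to matrix multiplication $M_{m\times2m}\times M_{2m\times m}\to M_{m\times m}$. The part of the zero fibre where the first matrix has rank $j$ has dimension $2m^2+j(2m-j)\leq3m^2$. So the $m^2$ entries of the product form a regular sequence. Therefore Lemma~2.4 holds, and again $S\cong B\otimes H$.

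A pairing $e\otimes e'\to\one$ defines a homomorphism $B\to\one$. Forming $S\otimes_B\one$ we obtain:

\begin{stm}{Lemma 2.7}
Let $\epsilon:e\otimes e'\to\one$ be a morphism in a vectoid over $\cB$. If $\cB=\Vect$, assume that $\bigwedge^{m+1}$ kills $e$ and $e'$, and put $V=\Q^{2m}$. Let $\mathrm{Fr}(\epsilon)$ be the universal commutative algebra with morphisms from $e\otimes V$ and $V^*\otimes e'$ whose product, precomposed with the coevaluation of $V$, equals $\epsilon$. Then $\mathrm{Fr}(\epsilon)=\one\oplus H^+$, where $\one$ is the unit and $H^+$ is a direct sum of summands of objects $Z\otimes e^{\otimes a}\otimes e'^{\otimes b}$, $Z\in\cB_0$.
\end{stm}

\section{Derivable categories and the embedding theorem}

\pt{3.0}{}
In this section a fibre functor is constructed as a commutative algebra in a category of functors. We use the standard theory of stable $\infty$-categories \cite{HA}, with homological indexing. Let $\bD$ be the derived $\infty$-category of $\cD$.

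\pt{3.1}{(Setting.)}
Let $\bK$ be a presentable stable symmetric monoidal $\infty$-category with cocontinuous tensor product. Assume that it is generated by a set $\cG$ of compact objects which contains $\one$ and is stable under $\otimes$. Give it the tensor $t$-structure whose connective part is generated by $\cG$ under colimits and extensions \cite[1.4.4.11]{HA}. Its heart is a vectoid.

Let $\bE:=\bD\otimes\Ind((\bK^c)^{op})$, where $\bK^c$ denotes the compact objects. This is the $\infty$-category of colimit-preserving functors $\bK\to\bD$, with Day convolution. The functors $h^X=\mathrm{RHom}(X,-)$, $X\in\bK^c$, are compact in $\bE$ and satisfy $h^X\otimes h^Y\simeq h^{X\otimes Y}$.

If $\Phi$ is a commutative algebra in $\bE$, then $R_\Phi:=\Phi(\one)$ is a commutative algebra in $\bD$. For a $\Phi$-module $E$ define an $R_\Phi$-module $G_\Phi(E)$ by
\[
\mathrm{Map}_{\bD}(Z,G_\Phi(E))=\mathrm{Map}_\Phi(Z\otimes E,\Phi).
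\]
Then $G_\Phi$ is an exact contravariant lax functor, with $G_\Phi(\Phi\otimes h^X)=\Phi(X)$. Denote its structure map by
\[
\mu:G_\Phi(E)\otimes_{R_\Phi}G_\Phi(E')\longrightarrow G_\Phi(E\otimes_\Phi E').
\]

\pt{3.2}{(Good extensions.)}
Let $\cC_\Phi$ be the closure under extensions of the modules
\[
\Phi\otimes Z\otimes h^X[-j],\qquad Z\in\cD_0,\quad X\in\cG,\quad j\geq0.
\]
Let $\cL_\Phi$ be their closure under extensions, retracts and filtered colimits. Both classes are stable under $\otimes_\Phi$ and $[-1]$, and $\cC_\Phi$ consists of compact modules.

Call a homomorphism $\Phi\to\Phi'$ {\em good} if its cofibre lies in $\cL_\Phi$. In this case $\Phi'\in\cL_\Phi$, so restriction of scalars takes $\cL_{\Phi'}$ into $\cL_\Phi$. It follows that good homomorphisms are stable under base change and transfinite composition. In particular, the tensor product over $\Phi$ of any family of good extensions is good.

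The functors $Z\otimes h^X[-j]$ are left $t$-exact, hence so are all objects of $\cL_\one$. Consequently, if $\one\to\Phi\to\Phi'$ are good, then $\Phi$, $\Phi'$ and the cofibre of $\Phi\to\Phi'$ are left $t$-exact, and
\[
\pi_0\Phi(M)\to\pi_0\Phi'(M)\ \text{ is a monomorphism for }M\in\bK^\heartsuit. \tag{3.1}
\]

\pt{3.3}{(Killing a class of negative degree.)}
Let $E\in\cC_\Phi$ and $u:E[-1]\to\Phi$. Let $C$ be the cofibre of $u$, and let $\Phi'=\colim_d\Sym^d_\Phi C$ be the free commutative algebra on the pointed module $\Phi\to C$. The successive cofibres in this colimit are the modules $\Sym^d_\Phi E$, which are retracts of $E^{\otimes d}$. So $\Phi\to\Phi'$ is good, and $u$ becomes zero in $\Phi'$.

\pt{3.4}{(Decomposing a class of non-negative degree.)}
Let $E,E'\in\cC_\Phi$, $n\geq0$ and $u:E\otimes_\Phi E'[n]\to\Phi$. The derived $\infty$-category of $\cW$ is the free presentably symmetric monoidal $\bD$-algebra on two objects. Send $e$, $e'$ to $E$, $E'$, and use the same letters $B$, $S$ for the images of the algebras of 2.2. The class $u$ defines a homomorphism $B\to\Phi$. Put
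\[
\Phi':=S\otimes_B\Phi.
\]
By (2.3), the cofibre of $\Phi\to\Phi'$ has an exhaustive filtration whose quotients are images of objects of $\cW$ placed in degree zero. These are sums of summands of modules $Z\otimes E^{\otimes a}\otimes E'^{\otimes b}$, so $\Phi\to\Phi'$ is good.

Write $E_1$, $E'_1$ for the base changes of $E$, $E'$ to $\Phi'$. The map $S\to\Phi'$ gives a homomorphism $S_0\to R_{\Phi'}$ and $S_0$-linear maps $F\to G_{\Phi'}(E_1)$, $F'\to G_{\Phi'}(E'_1)$. They send the class (2.2) to a class in $G_{\Phi'}(E_1)\otimes_{R_{\Phi'}}G_{\Phi'}(E'_1)$. By construction, $\mu$ takes this class to the image of $u$.

\pt{3.5}{(Passage to the limit.)}
Start with the good extension $\Phi_0:=\Sym(\bigoplus_{X\in\cG}h^X)$ of $\one$. Let $\Phi_{k+1}$ be the tensor product over $\Phi_k$ of the extensions 3.3 and 3.4, for all equivalence classes of their input data. Put $\Phi:=\colim\Phi_k$, $R:=R_\Phi$ and $G:=G_\Phi$.

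By compactness, each object of $\cC_\Phi$ comes from some $\cC_{\Phi_k}$, and each morphism from a shift of it into $\Phi$ is defined at a finite stage. Since $G(Z\otimes E)=Z^*\otimes G(E)$ for $Z\in\cD_0$, we conclude that for all $E,E'\in\cC_\Phi$:
\begin{itemize}
\item[a)] $G(E)$ is connective, and in particular so is $R$;
\item[b)] $\mu$ is an epimorphism on all homotopy objects.
\end{itemize}

\pt{3.6}{($\mu$ is an equivalence.)}
Let $Z\in\cD_0$, and let $z:Z[n]\to G(E)\otimes_RG(E')$ satisfy $\mu z=0$. By a), $G(E)$ is a filtered colimit of finite cell $R$-modules with cells $R\otimes Z'[j]$, where $Z'\in\cD_0$ and $j\geq0$. So $z$ comes from a class $z_1$ in $P\otimes_RG(E')$ for one such module $P\to G(E)$.

The module $E_P:=\Phi\otimes_RP^*$ lies in $\cC_\Phi$. It satisfies $G(E_P)=P$, and $\mu$ is an equivalence for the pair $E_P$, $E'$. The map $P\to G(E)$ comes from a morphism $E\to E_P$, whose fibre $E''$ lies in $\cC_\Phi$. Now $\mu$ gives a morphism from the first to the second of the cofibre sequences
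\begin{gather*}
P\otimes_RG(E')\to G(E)\otimes_RG(E')\to G(E'')\otimes_RG(E'),\\
G(E_P\otimes_\Phi E')\to G(E\otimes_\Phi E')\to G(E''\otimes_\Phi E').
\end{gather*}
As $\mu z=0$, the class $\mu z_1$ is the boundary of a class of degree $n+1$ in $G(E''\otimes_\Phi E')$. By b) the latter lifts to $G(E'')\otimes_RG(E')$. Hence $z_1$ is a boundary in the first sequence, and $z=0$.

Thus $\Phi(X)\otimes_R\Phi(Y)\simeq\Phi(X\otimes Y)$ for $X,Y\in\cG$, and by cocontinuity for all $X,Y\in\bK$. The functor $\Phi$ is right $t$-exact by a), and left $t$-exact by 3.2. Finally, a non-zero $M\in\bK^\heartsuit$ receives a non-zero morphism from some $X\in\cG$. So $\pi_0\Phi_0(M)\neq0$, and $\Phi(M)\neq0$ by (3.1). We have proved:

\begin{stm}{Theorem 3.7}
For every $\bK$ as in 3.1 there are a connective commutative algebra $R$ in $\bD$ and a colimit-preserving $t$-exact tensor functor from $\bK$ to $R$-modules in $\bD$, which is faithful on the heart. In particular, there is a faithful exact cocontinuous tensor functor from the vectoid $\bK^\heartsuit$ to $\pi_0R$-modules in $\cD$.
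\end{stm}

This applies to every classifying vectoid $\hat\cP$. One takes for $\bK$ its derived $\infty$-category with Day convolution, and for $\cG$ the representable presheaves.

\begin{stm}{Theorem 3.8}
A small $\Q$-linear abelian tensor category admits a faithful exact tensor functor into the category of modules over a commutative algebra in $\cD=\Ind\mathrm{Rep}(GL_{1/2})$ if and only if it is derivable.
\end{stm}

Indeed, $\Lambda$-modules in $\cD$ form the heart of $\Lambda$-modules in $\bD$, so the condition is necessary. Conversely, suppose the category embeds into $\bK_0^\heartsuit$. After passing to a stable tensor subcategory closed under truncations, we may assume that $\bK_0$ is small and that each of its objects has a connective shift. Then $\bK=\Ind\bK_0$ is as in 3.1, with $\cG=(\bK_0)_{\geq0}$, and the embedding $\bK_0\to\bK$ is $t$-exact \cite[C.2.4.3]{SAG}. It remains to apply Theorem~3.7.

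\section{Points of admissible vectoids}

\pt{4.0}{}
Fix an admissible vectoid $(\cA,\cG)$ over $\cB$. Call a point {\em tame} if it takes objects of $\cG$ to flat modules and preserves short exact sequences with all terms in $\cG$. For a classifying vectoid these are just the models on flat modules. We construct a faithful tame point by a second method, which works over both bases and yields an endofunctor $U$ needed in the next section.

For $X\in\cG$ put $W_X:=V^*$ if $\cB=\cD$. If $\cB=\Vect$, fix $m$ with $\bigwedge^{m+1}X=0$ and put $W_X:=(\Q^{2m})^*$. Let $\Gamma:\cA\to\cB$ be the right adjoint of $\cB\to\cA$. It is a finitary left exact lax functor.

\pt{4.1}{(The vectoid of endofunctors.)}
Each finitely presented object of $\cA$ is the cokernel of a morphism in $\cG$. So these objects form a tensor subcategory $\cA_{fp}$, and the inner Hom functor $h^Y:=\underline{\Hom}(Y,-)$ is finitary for $Y\in\cA_{fp}$.

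Let $\cE$ be the category of $\cA$-enriched functors $\cA_{fp}\to\cA$, with Day convolution \cite{Day}. We extend its objects to finitary endofunctors of $\cA$. It is a vectoid over $\cA$, with objectwise kernels and colimits. Its unit is $\Id$, and
\[
h^Y\otimes h^{Y'}=h^{Y\otimes Y'},\qquad (X\otimes T)(M)=X\otimes T(M),
\]
\[
\Hom_\cE(X\otimes h^Y,T)=\Hom_\cA(X,T(Y)).
\]
In particular, there are evaluation maps $\epsilon_X:X\otimes h^X\to\Id$.

A commutative algebra in $\cE$ is the same as a finitary lax endofunctor $T$ with a monoidal transformation $\eta:\Id\to T$. The enrichment is then given by the maps $X\otimes T(M)\to T(X)\otimes T(M)\to T(X\otimes M)$. They are invertible for dualizable $X$, in particular for $X\in\cB_0$.

\pt{4.2}{(Adjoining a frame.)}
For $X\in\cG$ put $T_X:=\mathrm{Fr}(\epsilon_X)$. Lemma~2.7 applies, because $\bigwedge^{j}h^X\cong h^{\bigwedge^jX}$. A homomorphism from $T_X$ to a commutative algebra $T$ in $\cE$ is a pair of morphisms $a:X\to W_X\otimes T(\one)$ and $x:W_X\to T(X)$ such that
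\[
X\xrightarrow{\ a\ }W_X\otimes T(\one)\xrightarrow{x\otimes1}T(X)\otimes T(\one)\to T(X)
\quad\text{equals }\eta_X. \tag{4.1}
\]
By the lemma, $T_X=\Id\oplus T_X^+$, where $T_X^+$ is {\em elementary}. By this we mean a direct sum of summands of functors $Y\otimes h^{Y'}$ with $Y,Y'\in\cG$.

Elementary functors are stable under the tensor product of $\cE$. In case (F) they are left exact. In case (P) they are cocontinuous, because $\Hom(X,h^{Y'}(-))=\Hom(X\otimes Y',-)$ is exact for $X\in\cG$.

\pt{4.3}{(Adjoining a splitting.)}
Suppose we are in case (F). Let $0\to K\xrightarrow{\iota}Y\xrightarrow{\pi}X\to0$ be exact, with terms in $\cG$. Then $\iota$ is {\em pure}, i.e.\ $\iota\otimes M$ is a monomorphism for every $M$. To see this, write $M$ as a quotient of a flat object and apply the snake lemma, using the flatness of $X$. Since $\cA$ acts on $\cE$ objectwise, $\iota$ is pure in $\cE$ as well.

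Let $C$ be the pushout of $\Id\leftarrow K\otimes h^K\to Y\otimes h^K$. Then $\Id\to C$ is pure, with cokernel $X\otimes h^K$. Put $T_\pi:=\colim_d\Sym^dC$. The tensor product of pure filtrations is a pure filtration, whose associated graded object is the tensor product of the associated graded objects. Applying this to $C^{\otimes d}$ and taking coinvariants, we find that $T_\pi$ has an exhaustive pure filtration with elementary quotients $\Sym^d(X\otimes h^K)$, $d\geq0$.

A homomorphism $T_\pi\to T$ is a morphism $\rho:Y\to T(K)$ with $\rho\iota=\eta_K$. Given $\rho$, the morphism $\eta_Y-T(\iota)\rho$ vanishes on $K$, and induces
\[
s:X\to T(Y)\quad\text{with}\quad T(\pi)s=\eta_X. \tag{4.2}
\]

\pt{4.4}{(The functor $T$.)}
From now on $T$ denotes the tensor product in $\cE$ of all the $T_X$ and, in case (F), all the $T_\pi$. It has the following properties.
\begin{itemize}
\item[T1)] Morphisms (4.1) exist for all $X\in\cG$. In case (F), morphisms (4.2) exist for all epimorphisms $\pi$ between objects of $\cG$.
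\item[T2)] $T$ is a quotient of an elementary functor.
\item[T3)] In case (F), $T$ is left exact and $\eta$ is a monomorphism.
\item[T4)] In case (P), $T$ is cocontinuous and $\eta$ has a natural retraction.
\end{itemize}
Here T2) holds because $T$ is generated as an algebra by an elementary functor, and T4) follows from 4.2. For T3), each finite subproduct has an exhaustive filtration starting with $\Id$ and having elementary quotients. Extensions and filtered colimits of left exact functors are left exact.

\pt{4.5}{(Iteration along a dense order.)}
For a finite subset $I\subset\Q$ let $T^I$ be the composite of copies of $T$ indexed by $I$, the largest index being the innermost. For $I\subset J$, insertion of $\eta$ gives a monoidal transformation $T^I\to T^J$. It is a monomorphism by T3) or T4). Put
\[
U:=\colim_IT^I,\qquad\omega:=\Gamma U,\qquad O:=U(\one),\qquad R:=\omega(\one).
\]
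Both $U$ and $\omega$ are finitary lax functors, and all $T^I\to U$ are monomorphisms. We write $\eta$ also for $\Id\to U$. In case (P), $U$ and $\omega$ are cocontinuous, and the retraction in T4) induces a natural retraction of $\Id\to U$.

\pt{4.6}{(Exactness in case (F).)}
Both functors are left exact by T3), so we have to show that they preserve epimorphisms. Call a transformation $F\to F'$ {\em lifting} if for each epimorphism $g:N'\to N$ the image of $F(N)\to F'(N)$ lies in the image of $F'(g)$.

If $F\to F'$ and $H\to H'$ are lifting, so is $FH\to F'H'$. Indeed, $H(N)\to H'(N)$ factors through the image $N''$ of $H'(g)$, and we apply the property of $F\to F'$ to the epimorphism $H'(N')\to N''$.

Let $f:X\to N$ with $X\in\cG$. As $X$ is finitely generated, there is an epimorphism $\pi:Y\to X$ with $Y\in\cG$ such that $f\pi$ factors through $g$. By (4.2),
\[
\eta_Nf\quad\text{factors through}\quad T(g). \tag{4.3}
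\]
Taking $X\in\cB_0$, we see that $\Gamma\to\Gamma T$ is lifting.

Next, $T(N)$ is the sum of the images of all $T(f)$, with $f$ as above. By T2) it suffices to check this for $h^Y$, $Y\in\cG$, in place of $T$, and there it holds because any $X\to h^Y(N)$ factors through $h^Y(X\otimes Y)$. Applying $T$ to (4.3), we conclude that $T\eta:T\to TT$ is lifting.

Given $I$, let $J$ be obtained by adding a new index just above each element of $I$, and one below all of them. By the above, $T^I\to T^J$ and $\Gamma T^I\to\Gamma T^J$ are lifting. Therefore $U$ and $\omega$ preserve epimorphisms. They are thus exact and cocontinuous.

\pt{4.7}{(Compatibility with tensor products.)}
Fix $X\in\cG$ and $M\in\cA$, and write $W=W_X$. Choose a cofinal chain of finite sets $I_k\subset\Q$ with strictly increasing maxima, and put $T_k:=T^{I_k}$. Each transition factors as $T_k\to T_kT\to T_{k+1}$.

The morphisms $a$ of (4.1) and $\eta_M$ give $b:X\otimes M\to W\otimes T(M)$. Applying $T_k$ to $b$ and to $x$, we obtain
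\[
b_k:T_k(X\otimes M)\to W\otimes T_{k+1}(M),\qquad \xi_k:W\to T_k(W)\to T_{k+1}(X).
\]
Multiplication by $\xi_k$ is a morphism $x_k:W\otimes T_{k+1}(M)\to T_{k+1}(X\otimes M)$.

By (4.1), $x_kb_k$ is the transition map. On the other hand, $b_{k+1}x_k$ is multiplication by the matrix $c_k:W\to W\otimes T_{k+2}(\one)$ which is the composite of $\xi_k$ with the map induced by $T_{k+1}(a)$. This matrix does not depend on $M$, and by adjunction it defines an $R$-linear endomorphism of $W\otimes R$. Two interleaved sequences have the same colimit, so
\[
U(X\otimes M)\cong\colim_k\bigl(W\otimes T_{k+1}(M),c_k\bigr)\cong\colim_k\bigl(W\otimes U(M),c_k\bigr). \tag{4.4}
\]
Taking $M=\one$ and applying $\Gamma$, we get $\omega(X)\cong\colim(W\otimes R,c_k)$. In particular, $\omega(X)$ is flat. All these isomorphisms are given by multiplication by the $\xi_k$. So (4.4), before and after applying $\Gamma$, says that the natural maps
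\[
\omega(X)\otimes_RU(M)\to U(X\otimes M),\qquad\omega(X)\otimes_R\omega(M)\to\omega(X\otimes M)
\]
are invertible. By cocontinuity this extends to all $X\in\cA$. Hence $\omega$ is a tame $R$-point, and there is a monoidal isomorphism
\[
U(X)\cong\omega(X)\otimes_RO. \tag{4.5}
\]

\pt{4.8}{(Faithfulness.)}
Let $f:X\to M$ with $X\in\cG$ and $\omega(f)=0$. Then $T(f)x:W_X\to T(M)$ vanishes in $U(M)$, and therefore is zero. Now (4.1) gives $\eta_Mf=T(f)\eta_X=0$, so $f=0$. Since $\cG$ generates, we have proved:

\begin{stm}{Theorem 4.9}
Every admissible vectoid over $\cB$ has a faithful tame point $\omega:\cA\to R\Mod$. For $X\in\cG$ the module $\omega(X)$ is the colimit of a sequence of copies of $W_X\otimes R$. In case {\rm(F)} the functor $\omega$ is exact.
\end{stm}

\begin{stm}{Corollary 4.10}
Suppose that every object of a small $\Q$-linear abelian tensor category is a quotient of a flat object of finite rank. Then this category has a faithful exact tensor functor into modules over an ordinary commutative $\Q$-algebra.
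\end{stm}

Indeed, its ind-completion is admissible over $\Vect$, with the flat objects of finite rank of the original category as $\cG$. The kernel $K$ of an epimorphism $Y\to X$ in $\cG$ is pure in $Y$, as in 4.3. Hence $K$ is flat, and it has finite rank because $K^{\otimes j}\subset Y^{\otimes j}$.

When the generators are dualizable, $T$ is just the tensor product with an algebra, and one recovers the existence of fibre functors proved in \cite[7.1]{De1} and \cite{S1,S2} for such abelian categories.

\section{Vectoids as moduli spaces}

\pt{5.0}{}
We keep the notation of Section~4, and show that $\cA$ can be recovered from its tame points.

\pt{5.1}{(The space of points.)}
Let $\Pt(\cA)$ be the category of pairs $(\Lambda,p)$, where $p$ is a tame $\Lambda$-point. A morphism is a homomorphism $\Lambda\to\Lambda'$ together with a monoidal transformation $\Lambda'\otimes_\Lambda p\to p'$ over $\cB$, not necessarily invertible. Equivalently, regard $p$ as a lax functor $\cA\to\cB$ with $p(\one)=\Lambda$, and take monoidal transformations compatible with the maps $Z\to p(Z)$, $Z\in\cB$. Filtered colimits in $\Pt(\cA)$ are computed objectwise.

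A {\em quasi-coherent sheaf} $\cM$ on $\Pt(\cA)$ assigns functorially to each $(\Lambda,p)$ a $\Lambda$-module $\cM(p)$. We require that $\cM$ preserve filtered colimits, and that the maps $\Lambda'\otimes_\Lambda\cM(p)\to\cM(\Lambda'\otimes_\Lambda p)$ be invertible. Pointwise cokernels of morphisms of such sheaves are again quasi-coherent. Each $M\in\cA$ defines a quasi-coherent sheaf $\widetilde M(p):=p(M)$.

\pt{5.2}{(Action of $U$ on points and sheaves.)}
By (4.5), for any point $p$ the lax functor $pU$ is the base change of $\omega$ along $R\to p(O)$. So it is a tame point, and $p\eta:p\to pU$ is natural in $p$. For a quasi-coherent sheaf $\cM$ put $(U\cM)(p):=\cM(pU)$. Then
\[
U\cM\cong\bigl(\cM(\omega)\otimes_RO\bigr)^{\sim}, \tag{5.1}
\]
naturally in $\cM$. There is a natural morphism $j_\cM:\cM\to U\cM$. For $\cM=\widetilde M$ it is induced by $\eta_M:M\to U(M)$.

The main step is to prove that $j_\cM$ is a monomorphism at each point. Call a morphism of $\Pt(\cA)$ {\em injective} if all quasi-coherent sheaves take it to a monomorphism. Split monomorphisms are injective, and so are base changes along homomorphisms $\Lambda\to\Lambda'$ with a $\Lambda$-linear retraction. Injective morphisms are stable under composition and filtered colimits. If $gf$ is injective, so is $f$.

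\pt{5.3}{(Reduction to bounded points.)}
Call a tame $\Lambda$-point $q$ {\em bounded} if, for each $X\in\cG$, every morphism from a finitely presented module to $q(X)$ factors through $W_X\otimes\Lambda$. We claim that each tame $p$ has an injective morphism to a bounded point.

Consider one morphism $N\to p(X)$ with $N$ finitely presented. By Lazard's theorem, the flat module $p(X)$ is a filtered colimit of modules $Z\otimes\Lambda$, $Z\in\cB_0$. This is valid for $\cB=\cD$ too, since $\Lambda\Mod$ is the category of presheaves on the rigid additive category of such modules. So our morphism factors through some $Z\otimes\Lambda$.

If $\cB=\cD$, apply Lemma~2.7 to the evaluation $Z\otimes Z^*\to\one$. Over the resulting algebra, which has $\one$ as a summand, $Z$ becomes a retract of $W_X$.

If $\cB=\Vect$, then $\bigwedge^{m+1}p(X)=0$. So the morphism factors through a matrix $g:\Lambda^a\to\Lambda^b$ whose minors of order $m+1$ vanish. By the two fundamental theorems of invariant theory, the universal ring carrying such a matrix is the ring of $GL_m$-invariant functions on $M_{b\times m}\times M_{m\times a}$. The Reynolds operator is a linear retraction onto it. By base change we get an extension $\Lambda\to\Lambda'$ with a $\Lambda$-linear retraction, over which $g$ factors through $\Lambda'^m$.

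In either case, take the tensor product of these extensions for all $X$ and all $N\to p(X)$, and repeat countably many times. This proves the claim.

\pt{5.4}{(Products of bounded points.)}
Filtered colimits of bounded points are clearly bounded. Let $(\Lambda_s,q_s)$ be a family of bounded points, and put $\Lambda=\prod\Lambda_s$. Let $q=\prod q_s$ be the finitary functor given by $M\mapsto\prod q_s(M)$ on $\cA_{fp}$. We check that it is a bounded $\Lambda$-point.

Products in $\cB$ are exact and commute with tensoring by objects of $\cB_0$. So $q$ is cocontinuous and preserves short exact sequences in $\cG$. Moreover, for a finitely presented $\Lambda$-module $N$, with base changes $N_s$, and for any $\Lambda_s$-modules $L_s$, we have $N\otimes_\Lambda\prod L_s=\prod(N_s\otimes_{\Lambda_s}L_s)$.

Let $X\in\cG$ and $F_s=q_s(X)$. A morphism $N\to\prod F_s$ factors through $W_X\otimes\Lambda$, because each $N_s\to F_s$ factors through $W_X\otimes\Lambda_s$. This gives the boundedness condition, and hence the flatness of $q(X)$. It remains to see that
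\[
\Bigl(\prod F_s\Bigr)\otimes_\Lambda\prod L_s\longrightarrow\prod(F_s\otimes_{\Lambda_s}L_s)
\]
is invertible. By an element we mean a morphism from an object of $\cB_0$. Each component of an element of the target lifts to $W_X\otimes L_s$ along some $W_X\otimes\Lambda_s\to F_s$, and the product of these lifts gives a preimage. An element of the kernel comes from some $\prod(N_s\otimes L_s)$. Its $s$-th component already dies in $W_X\otimes L_s$ for a suitable factorization $N_s\to W_X\otimes\Lambda_s\to F_s$. The product of these factorizations shows that the element is zero.

\pt{5.5}{(Mapping $qT$ to a point.)}
Let $q$ be a bounded $\Lambda$-point. Choose one directed set such that each $q(X)$, $X\in\cG$, is a colimit $\colim N_\alpha$ of finitely presented modules indexed by it. Put
\[
q^+:=\colim_\alpha\prod_{\beta\geq\alpha}q.
\]
This is a bounded point. The diagonal $\delta:q\to q^+$ is injective, being a filtered colimit of split monomorphisms. We claim that $\delta$ extends to a monoidal transformation $qT\to q^+$.

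Factor $N_\beta\to q(X)$ as $x_\beta a_\beta$ through $W_X\otimes\Lambda$. The $x_\beta$ define $x:W_X\to q^+(X)$. The composites $N_\alpha\to N_\beta\to W_X\otimes\Lambda$ define a $\Lambda$-linear map $a:q(X)\to W_X\otimes q^+(\one)$. The product of $x$ and $a$, formed as in (4.1), is $\delta_X$.

Given a sequence as in 4.3, each $N_\beta\to q(X)$ lifts to $q(Y)$, since it factors through a projective module. In the same way we get $s:q(X)\to q^+(Y)$ lifting $\delta_X$. Then $\rho:=\delta_Y-s\,q(\pi)$ takes values in $q^+(K)$ and extends $\delta_K$.

Let $q_*:\Lambda\Mod\to\cA$ be the right adjoint of $q$. The restriction of $q_*q^+$ to $\cA_{fp}$ is a commutative algebra in $\cE$. By the universal properties in 4.2 and 4.3, the data $x$, $a$, $\rho$ define a homomorphism from $T$ into it. Its adjoint is the required transformation.

\pt{5.6}{($j_\cM$ is a monomorphism.)}
Iterating 5.5, we obtain for each finite $J\subset\Q$ a bounded point $q_J$ and a monoidal transformation $qT^J\to q_J$ whose restriction to $q$ is injective. The maps $qT^I\to qT^J\to q_J$ combine into a morphism
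\[
qU=\colim_IqT^I\longrightarrow\colim_I\prod_{J\supset I}q_J.
\]
Its restriction to $q$ is injective, because this is so for each $q\to\prod_{J\supset I}q_J$. Hence $q\to qU$ is injective.

For an arbitrary tame $p$, choose an injective $p\to q$ as in 5.3. The composite $p\to q\to qU$ factors through $p\to pU$, which is therefore injective too.

\pt{5.7}{(End of the reconstruction.)}
The functor $M\mapsto\widetilde M$ is faithful because $\omega$ is. Let $f:\widetilde M\to\widetilde N$ be a morphism. By (5.1), $Uf=\tilde g$ for some $g:U(M)\to U(N)$, and $\tilde g\tilde\eta_M=\tilde\eta_Nf$. The composite of $g\eta_M$ with $U(N)\to U(N)/N$ is killed by $\omega$, so it vanishes. Thus $g\eta_M=\eta_Nf_0$ for some $f_0:M\to N$, and $f=\tilde f_0$ by 5.6. So the functor is full.

Now let $\cM$ be any quasi-coherent sheaf. Apply (5.1) and 5.6 to $\cM$ and to the cokernel of $j=j_\cM$. Using fullness, we obtain a pointwise exact sequence
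\[
0\to\cM\xrightarrow{\ j\ }\widetilde{M_0}\xrightarrow{\ \tilde h\ }\widetilde{M_1},\qquad\widetilde{M_0}=U\cM.
\]

In case (F), put $M=\ker h$. The induced morphism $\theta:\widetilde M\to\cM$ is invertible at the exact point $\omega$, so $U\theta$ is invertible by (5.1). By 5.6, $\theta$ is a pointwise monomorphism. Its cokernel is killed by $U$, and so vanishes, again by 5.6.

In case (P), let $r:U\to\Id$ be the retraction from 4.5. Write $Uj=\tilde v$ with $v:M_0\to U(M_0)$, and put $\varepsilon=r_{M_0}v$. Naturality of $j$ gives $\tilde vj=\tilde\eta_{M_0}j$, hence $\tilde\varepsilon j=j$. Moreover, $h\varepsilon=r_{M_1}U(h)v=0$, since $\tilde hj=0$. So $\tilde\varepsilon$ is a projector onto $\cM$, and $\cM$ comes from the image of the idempotent $\varepsilon$. We arrive at:

\begin{stm}{Theorem 5.8}
For every admissible vectoid $\cA$ over $\cB$, the functor $M\mapsto\widetilde M$ is a tensor equivalence between $\cA$ and the category of quasi-coherent sheaves on $\Pt(\cA)$.
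\end{stm}

\begin{stm}{Corollary 5.9}
Let $\cP$ be any $\Q$-linear PROP, with any set of colours. Its classifying vectoid $\cD\boxtimes\hat\cP$ over $\cD$ is the category of quasi-coherent sheaves on the space of models of $\cP$ on flat modules over commutative algebras in $\cD$. If the objects of $\cP$ have finite rank, then $\hat\cP$ itself is the category of quasi-coherent sheaves on the space of models on flat modules over ordinary commutative $\Q$-algebras.
\end{stm}

\pt{5.10}{(Natural operations.)}
For example, let $\cP$ have one colour, and consider its models on flat modules $F$ with $\bigwedge^{m+1}F=0$. Every operation $F^{\otimes a}\to F^{\otimes b}$ which commutes with homomorphisms of models and with base change comes from $\cP$. An operation of $\cP$ vanishes on all these models exactly when it lies in the ideal generated by the antisymmetrizer on $m+1$ letters. This is a counterpart, without traces, of the theorems of \cite{Pr} and \cite{DM}.

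\section{Counterexamples}

\pt{6.0}{}
We show that derivability is not automatic, that $\cD$ cannot be replaced by $\Vect$ in Theorem~3.8 even in finite rank, and that Theorem~4.9 has no direct analogue for Schur functors and supermodules.

\pt{6.1}{(A tensor category built from a torus.)}
Triangulate the torus with vertex set $(\mathbb Z/20)^2$, calling two vertices adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Let $\Omega$ be the set of unordered pairs of distinct non-adjacent vertices, and $\Omega_u$ the set of those pairs which contain $u$. Then $\Omega_u\cap\Omega_v=\emptyset$ exactly when $u$ and $v$ are adjacent.

For $I\subset\Omega$ put $\nu(I)=\{u:\Omega_u\subset I\}$. Call $I$ {\em small} if it is disjoint from some $\Omega_w$, and {\em large} otherwise. We need two observations. If $J$ is disjoint from a large set, then $\nu(J)=\emptyset$. If the $I_j$ are pairwise disjoint small sets, then any two vertices of $\sigma=\bigcup\nu(I_j)$ are at distance at most two.

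Such a set $\sigma$ lifts isometrically to the triangulated plane, uniquely up to translation. Put $c(u,v,w)=\det(v-u,w-u)$, using this lift. Let $E_\sigma$ be the vector space with generators $f$ and $g_{uv}=-g_{vu}$, for $u,v\in\sigma$, and relations
\[
g_{uv}+g_{vw}+g_{wu}=c(u,v,w)f. \tag{6.1}
\]
Since $c$ is a coboundary on $\sigma$, there is an exact sequence $0\to\Q f\to E_\sigma\xrightarrow{\partial}\Q^\sigma$ with $f\neq0$ and $\partial g_{uv}=[v]-[u]$. Let a variable $t_u$ act on $E_\sigma$ by $g\mapsto(\partial g)_uf$. All products $t_ut_v$ act by zero. For $\tau\subset\sigma$, the space $E_\tau$ is precisely the part of $E_\sigma$ killed by all $t_u$ with $u\notin\tau$.

For small $I$, let $\cA_I$ be the category of finite-dimensional modules over $\Q[t_u:u\in\nu(I)]$. For large $I$, let it be the category of finite-dimensional vector spaces. We define multiple tensor products on $\cA=\bigoplus_I\cA_I$.

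The product of objects $M_j\in\cA_{I_j}$ is zero unless the $I_j$ are pairwise disjoint. If they are, let $I=\bigcup I_j$, and let $\sigma$ be the union of the $\nu(I_j)$ over the small $I_j$. Then $M=\bigotimes_\Q M_j$ is a module over $\Q[t_u:u\in\sigma]$. If $I$ is small, the product is $M\in\cA_I$, the remaining variables acting by zero. If $I$ is large, it is $\Hom_{\Q[t]}(M,E_\sigma)^*\in\cA_I$.

These functors are symmetric and right exact. Grouping together some factors whose index sets have small union only enlarges $\sigma$, which does not change $\Hom_{\Q[t]}(M,E_\sigma)$. If the union for a group is large, all the other factors are plain vector spaces, and they can be pulled out of this formula. These canonical identifications are compatible with further grouping. So $\cA$ is an abelian tensor category, with unit $\Q\in\cA_\emptyset$. Its objects have finite length. They also have finite rank, since $M\otimes M=0$ for $M\in\cA_I$ and $I\neq\emptyset$.

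\pt{6.2}{(This category is not derivable.)}
Put $P_i=\Q\in\cA_{\{i\}}$ and $D_u=\Q[t_u]/(t_u^2)\in\cA_{\Omega_u}$. There are epimorphisms $D_u\to\bigotimes_{i\in\Omega_u}P_i$. For a simplex $\sigma$ of the torus, possibly empty, let $D_\sigma$ be the product of the $D_u$, $u\in\sigma$, and of the $P_i$ with $i\notin\bigcup_{u\in\sigma}\Omega_u$. Then $D_\sigma=E_\sigma^*\in\cA_\Omega$, and the induced maps $D_\sigma\to D_\tau$ are dual to the inclusions $E_\tau\subset E_\sigma$. Elements of $E_\sigma$ are morphisms from $D_\sigma$ to the non-zero object $P=\bigotimes P_i=\Q$.

Let $p$ be a right exact tensor functor from $\cA$ to modules over a commutative algebra in $\cB$. Choose morphisms $z_i:Z_i\to p(P_i)$ with $Z_i\in\cB_0$, and for each $u$ lift $\bigotimes_{i\in\Omega_u}z_i$ to $p(D_u)$. Taking products, we get a compatible family $z_\sigma:\bigotimes_iZ_i\to p(D_\sigma)$. Put $y_{uv}=p(g_{uv})z_{\{u,v\}}$. By (6.1),
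\[
y_{uv}+y_{vw}+y_{wu}=z_\emptyset
\]
for each of the $800$ positively oriented triangles. The left sides add up to zero, so $z_\emptyset=\bigotimes z_i=0$. Hence $p(P)=0$ for every such $p$.

By Theorem~3.8, $\cA$ is not derivable. Its ind-completion also shows that finite rank alone, without (F) or (P), is not sufficient in Theorem~4.9.

\pt{6.3}{(A classifying vectoid without ordinary exact points.)}
Let $\cP$ have objects $X^aY^b$, $a,b\geq0$, with trivial symmetry. Let the morphisms from $X^aY^b$ to $X^{a'}Y^{b'}$ be the elements of bidegree $(a'-a,b'-b)$ in $\Q[x,y]/(xy)$. Then $\hat\cP$ is admissible over $\Vect$. Its unit is a simple object, so all $x^d:\one\to X^d$ and $y^d:\one\to Y^d$ are monomorphisms, while $x\otimes y=0$.

An exact point over an ordinary ring $\Lambda\neq0$ would give elements $x\in M$ and $y\in M'$ of two modules, with $x\otimes y=0$, such that all $x^{\otimes d}$ and $y^{\otimes d}$ have zero annihilator. Passing to submodules, we may assume that $M$ and $M'$ are finitely generated. At a minimal prime $\mathfrak p$ one of the two elements, say $x$, vanishes in the fibre. So $x\in JM_{\mathfrak p}$ for a finitely generated, hence nilpotent, ideal $J\subset\mathfrak p\Lambda_{\mathfrak p}$. Then some $x^{\otimes d}$ vanishes after localization at $\mathfrak p$, which is a contradiction.

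Thus exactness may fail in case (P) of Theorem~4.9. Over $\cD$ the same vectoid has a faithful exact point, by Theorem~3.7.

\pt{6.4}{(Schur functors and supermodules.)}
Take the free rigid tensor category on an object $X$ of dimension zero with an endomorphism $f$. It is graded by the degree in $f$, and the part of degree one of $\mathrm{End}(\one)$ is $\Q\cdot\tr f$. Let $\cP$ be its quotient by the Young symmetrizer of shape $(2,2)$ on $X^{\otimes4}$ and by $(\tr f)\,\mathrm{id}_X$.

The first relation contributes nothing to this part of degree one, as the model on $\Q^{1|1}$ shows. The second contributes only multiples of $(\tr f)\dim X=0$. So $\tr f\neq0$ in $\cP$. On the other hand, a dualizable module over a commutative superalgebra is locally either zero or faithful, so $\tr f=0$ in every model of $\cP$ on supermodules. Hence $\hat\cP$ has no faithful point with values in supermodules, although its generators are flat, projective and killed by Schur functors.

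\pt{6.5}{}
All our constructions use the semisimplicity of representations of symmetric groups. They leave open what should replace $\cD$ in positive characteristic, and for the non-additive vectoids of \cite{Du}.

\end{document}
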